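\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{center}
{\Large\bfseries Horizons and Non-Abelian Soft Hair of All\\[4pt] New Conformal Higher-Spin Gravities in $3d$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We work out the near-horizon holography of the conformal higher-spin gravity with gauge algebra $sl(V)$, for every finite-dimensional irreducible $so(3,2)$-module $V$. We prove that every smooth bifurcate horizon is described by a loop in the centralizer of a Lorentz boost. The soft hair therefore forms a non-abelian current algebra, which we give in closed form. In all theories the entropy is that of the gravitational Chern--Simons term. We find a necessary and sufficient condition for a holonomy to admit a horizon, and we count the horizons. The known $u(1)$ currents form a truncation, which can be split among the conformal fields only for $sl(4)$ and $sl(5)$. A Miura map builds higher-spin analogues of the conformal BMS$_3$ algebra from the full soft hair.
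\end{abstract}

\tableofcontents

\section{Introduction}

Conformal gravity in three dimensions is a Chern--Simons (CS) theory for $so(3,2)$ \cite{HW}. Its first higher-spin extensions contain infinitely many fields \cite{PT,FL}. Grigoriev, Lovrekovic and Skvortsov later built conformal higher-spin gravities (conformal HiSGRA) with finitely many fields \cite{GLS}. There is one such theory, with gauge algebra $sl(V)$, for each finite-dimensional irreducible $so(3,2)$-module $V$.

The holography of a CS theory depends on its boundary conditions (bcs). For massless higher spins in AdS$_3$, bcs of Brown--Henneaux type give $W$-algebras \cite{CFPT,HR}. Black holes are defined there by a condition on the thermal holonomy \cite{GK}, which was tied to a smooth horizon for spin 3 in \cite{AGKP}. Their entropy is determined by the suitably ordered eigenvalues of the angular holonomy \cite{dBJ}. Near-horizon bcs \cite{Afshar,GPPTT} restrict the connection to a Cartan subalgebra. They give $u(1)$ currents that commute with the Hamiltonian (soft hair), an entropy linear in the zero modes, and a Miura map to the $W$-algebra.

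Lovrekovic applied these diagonal bcs to conformal HiSGRA \cite{L1,L2}. She found $N-1$ abelian currents for $sl(N)$. For $so(3,2)$, $sl(4)$ and $sl(5)$ she obtained entropies that depend on zero modes and on free integers, and several metrics, one of them with four horizons. Her currents are written in the basis of the principal $sl(2)$ (the WL basis), while the conformal fields are defined in a basis adapted to $so(3,2)$ (the PKLD basis). The two bases were matched for $sl(4)$ and $sl(5)$, and the general case was left open. Already for $sl(5)$ the entropy could not be compared with that of conformal gravity.

At infinity, conformal gravity realizes the conformal BMS$_3$ algebra \cite{F1}, whose quantum version is studied in \cite{GL}. The algebra was extended to the theory with one extra spin-2 field in \cite{F2}. That paper poses two open problems: the extension to higher spins, and black holes that carry the extra field.

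Here we treat all $V$ at once, and we derive the bcs from regularity of the horizon. Our main results are the following.
\begin{enumerate}
\item[(i)] Every smooth bifurcate horizon is gauge equivalent to an explicit solution, labelled by a loop in the centralizer $\g_0$ of a Lorentz boost. In every theory the diagonal bcs miss an open set of these horizons.
\item[(ii)] The near-horizon symmetry is the current algebra of $\g_0$, which is non-abelian and contains all soft currents. We give $\g_0$, its levels and the contribution of each conformal field in closed form.
\item[(iii)] The entropy contains no free integers and depends on $V$ only through the gravitational coupling. We determine exactly which holonomies admit a horizon, and how many. The four horizons of \cite{L1} are the gravitational case of this count.
\item[(iv)] We express the diagonal WL generators in the PKLD basis for every $V$. We prove that the resulting $u(1)$ currents can be assigned to individual conformal fields only for $sl(4)$ and $sl(5)$, whatever map is used to extend the two currents of conformal gravity.
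\item[(v)] The $\g_0$ currents realize faithfully a $W$-algebra that generalizes those of \cite{F1,F2} to every $V$.
\end{enumerate}
The CS charges, the first-law method for the entropy, the branching rules and the Miura map are standard tools, and we credit them where they are used.

Section 2 describes the theories. Section 3 reviews the general bcs and classifies regular horizons. Section 4 studies the near-horizon bcs, first for general $V$ and then in examples. Section 5 concludes, and two proofs are given in the Appendix.

\section{New conformal higher-spin theories}

The action and the field equations are
\begin{equation}
I=\frac{k}{4\pi}\int\Tr\Big[\omega\wedge d\omega+\frac23\,\omega\wedge\omega\wedge\omega\Big],\qquad d\omega+\omega\wedge\omega=0 .
\end{equation}
We use the conventions of \cite{L1} for $so(3,2)$,
\begin{gather}
[D,P_a]=-P_a,\qquad [D,K_a]=K_a,\qquad [P_a,K_b]=\eta_{ab}D-L_{ab},\nonumber\\
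[L_{ab},P_c]=\eta_{bc}P_a-\eta_{ac}P_b ,\label{alg}
\end{gather}
with the same action of $L_{ab}$ on every Lorentz index. We take a null frame $a=u,v,y$, with $\eta_{uv}=\eta_{yy}=1$, and single out the boost
\begin{equation}
L\equiv L_{uv}.
\end{equation}
The operator $\ad L$ is $+1$ on $P_u,K_u,L_{uy}$ and $-1$ on $P_v,K_v,L_{vy}$. It vanishes on $P_y,K_y,D,L$.

\paragraph{Finite-dimensional algebras.}
Let $V$ be a nontrivial irreducible module with highest weight $(l_1,l_2)$, $l_1\ge l_2\ge0$. The labels are both integers (tensors) or both half-integers (spin-tensors). The dimension and the quadratic Casimir are
\begin{align}
N&=\tfrac16(2l_1+3)(2l_2+1)(l_1+l_2+2)(l_1-l_2+1),\\
C&=l_1(l_1+3)+l_2(l_2+1).
\end{align}
Since $so(3,2)$ is a split real form, $V$ is real. We drop the decoupled $u(1)$ and take $\g=sl(V)=sl(N,\mathbb R)$, with $\Tr$ the matrix trace on $V$.

We write $\g=so(3,2)\oplus\mathfrak m$, where $\mathfrak m$ is the orthogonal complement. An irreducible component of $\g$ with Young diagram $(s-1,s-t)$ is a conformal field of spin $s$ and depth $t$ \cite{GLS}. Fradkin--Tseytlin fields have $t=1$. The dreibein $e=e^aP_a$ is the translation component of the $so(3,2)$ part of $\omega$, and $ds^2=\eta_{ab}e^ae^b$.

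On $so(3,2)$ the trace is $\Tr L^2$ times the invariant form with $\langle L,L\rangle=1$. The Casimir of that form is $C$, and its trace gives $10\,\Tr L^2=NC$. Since $L^2$ has trace 2 on Lorentz vectors, the graviton part of the action is the gravitational CS term $\frac{k_g}{4\pi}\int\mathrm{tr}(\Gamma d\Gamma+\frac23\Gamma^3)$ with
\begin{equation}
k_g=\frac k2\,\Tr L^2=\frac{kNC}{20}.\label{kg}
\end{equation}

\paragraph{Boost content.}
We use the Gelfand--Tsetlin branching rules \cite{Molev}. Under $so(5)\to so(4)$, the module $(l_1,l_2)$ contains once each $(p,q)$ with $l_1\ge p\ge l_2\ge|q|$. Under $so(4)\to so(3)$, the module $(p,q)$ contains once each spin $j$ with $p\ge j\ge|q|$. All labels differ by integers. Counting the allowed $(p,q)$, we find that Lorentz spin $j\le l_1$ occurs in $V$ with multiplicity
\begin{equation}
n_j(l_1,l_2)=\big(l_1-\max(l_2,j)+1\big)\big(2\min(l_2,j)+1\big).\label{nj}
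\end{equation}
Let $V_m$ be the eigenspace of $L$ with eigenvalue $m=-l_1,\dots,l_1$. Its dimension $d_m=\sum_{j\ge|m|}n_j$ is
\begin{equation}
d_m=\begin{cases}
\frac12(2l_2+1)(l_1-|m|+1)(l_1-|m|+2), & |m|\ge l_2,\\[3pt]
(l_1-l_2+1)\big[l_2^2-m^2+\frac12(2l_2+1)(l_1-l_2+2)\big], & |m|\le l_2 .
\end{cases}\label{dm}
\end{equation}
For spin-tensors every $n_j$ is even, and so is every $d_m$. The operator $\ad L$ defines an integer grading $\g=\bigoplus_i\g_i$. Its degree zero part consists of the traceless block-diagonal matrices,
\begin{equation}
\g_0=\mathbb R^{2l_1}\oplus\bigoplus_{m=-l_1}^{l_1}sl(d_m,\mathbb R).\label{g0}
\end{equation}
It contains the $sl(2,\mathbb R)$ spanned by $P_y,K_y,D$, so it is never abelian.

\section{General boundary conditions}

\subsection{Charges in Chern--Simons theory}

We use the radial gauge
\begin{equation}
\omega=b(\rho)^{-1}\big(d+\Omega(t,\phi)\big)b(\rho),\qquad \phi\sim\phi+2\pi .\label{radial}
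\end{equation}
The general bcs fix $\Omega_t$ and let $\Omega_\phi$ range over all of $\g$ \cite{GR,L1}. Write a prime for $\partial_\phi$. The transformation $\delta_\xi\Omega_\phi=\xi'+[\Omega_\phi,\xi]=\{Q[\xi],\Omega_\phi\}$ is generated by the charge \cite{Ban,CFPT}
\begin{gather}
Q[\xi]=-\frac{k}{2\pi}\oint d\phi\,\Tr(\xi\Omega_\phi),\nonumber\\
\{Q[\xi],Q[\zeta]\}=Q\big[[\xi,\zeta]\big]+\frac{k}{2\pi}\oint d\phi\,\Tr(\xi\zeta').\label{charges}
\end{gather}
The Hamiltonian is $H=-Q[\Omega_t]$. The modes $J^X_n=-Q[Xe^{in\phi}]$ obey
\begin{equation}
i\{J^X_n,J^Y_p\}=-iJ^{[X,Y]}_{n+p}+k\,n\,\Tr(XY)\,\delta_{n+p,0}.\label{KM}
\end{equation}

\subsection{Imposing regularity at a horizon}\label{sec:reg}

Let $\omega$ be a smooth solution on $B\times S^1$, where $B$ is a disc around the origin of the $(u,v)$-plane. Put $\Sigma=\{u=v=0\}$ and $\chi=u\partial_u-v\partial_v$. This is the form that the generator of a bifurcate Killing horizon takes in normal coordinates.

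By frame transformations we mean the gauge transformations generated by $\mathfrak p=\mathrm{span}(L_{ab},D,K_a)$. They preserve the conformal class of the metric. For spin-tensors they need to be periodic only up to a sign. We call $\omega$ a \emph{regular horizon} if
\begin{enumerate}
\item[(H1)] the dreibein is invertible on $\Sigma$;
\item[(H2)] all fields are invariant under $\chi$ up to a frame transformation, that is, $\mathcal L_\chi\omega+d\lambda+[\omega,\lambda]=0$ for a smooth $\mathfrak p$-valued $\lambda$.
\end{enumerate}
We assume no gauge condition and no rotational symmetry, and the higher-spin fields need not be small.

For a smooth loop $a(\phi)$ in $\g_0$ we write
\begin{equation}
a=\cE P_y+\cF K_y+\cD D+\cJ L+a_{\mathfrak m},\qquad a_{\mathfrak m}\in\mathfrak m ,\label{comp}
\end{equation}
and define
\begin{equation}
\omega_a=e^{-X}\big(d+a\,d\phi\big)e^{X},\qquad X=uP_u+vP_v .\label{model}
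\end{equation}
Since $\ad X$ is nilpotent, all fields in $\omega_a$ are polynomials in $u$ and $v$.

\paragraph{Classification.}
\emph{If $\cE$ vanishes nowhere, $\omega_a$ is a regular horizon. Conversely, every regular horizon is brought to such an $\omega_a$ by a frame transformation, followed by a gauge transformation that equals the identity on $\Sigma$.}

The connection $\omega_a$ is flat, and on $\Sigma$ its dreibein is $P_u\,du+P_v\,dv+\cE P_y\,d\phi$. From $\chi(X)=[L,X]$ and $[L,a]=0$ we get $\mathcal L_\chi\omega_a=[L,\omega_a]$. So (H2) holds with $\lambda=L$.

For the converse, flatness gives $\mathcal L_\chi\omega=d(\iota_\chi\omega)+[\omega,\iota_\chi\omega]$. Thus (H2) says that the \emph{horizon generator} $\epsilon=\lambda+\iota_\chi\omega$ is covariantly constant. On $\Sigma$ we have $\epsilon=\lambda$, so
\begin{equation}
\lambda'+[\omega_\phi,\lambda]=0\qquad\text{on }\Sigma.\label{par}
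\end{equation}
Because $\lambda\in so(3,2)$, the $so(3,2)$ parts of (H2) and (\ref{par}) do not involve the fields in $\mathfrak m$. We proceed in three steps.

First, let $\lambda_0$ be the Lorentz and dilatation part of $\lambda$. The translation part of (H2) is $\mathcal L_\chi e=[\lambda_0,e]$. On $\Sigma$ it states that $e(\partial_u)$, $e(\partial_v)$ and $e(\partial_\phi)$ are eigenvectors of $\ad\lambda_0$ with eigenvalues $1$, $-1$ and $0$. By (H1) they form a basis of the translations. The eigenvalues sum to zero, so $\lambda_0$ has no $D$ component and is a boost. The first two eigenvectors are then null, and the third is spacelike and orthogonal to both. After normalization they form a periodic frame. A Lorentz rotation therefore sets $\lambda_0=L$ and $e(\partial_\phi)=\cE P_y$ on $\Sigma$, with $\cE\ne0$.

Second, we now have $\lambda=L+z^aK_a$ on $\Sigma$. Since $\ad L=\pm1$ on $K_u$ and $K_v$, a special conformal transformation removes $z^u$ and $z^v$. It does not change $e$. The commutator $[\omega_\phi,L]$ has no $D$ component, so the $D$ component of (\ref{par}) is $\cE z^y=0$. Hence $\lambda=L$ on $\Sigma$. The full equation (\ref{par}) then says that $a\equiv\omega_\phi|_\Sigma$ lies in $\g_0$.

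Third, parallel transport along rays from $\Sigma$ gives a smooth gauge transformation, trivial on $\Sigma$, after which $u\omega_u+v\omega_v=0$. In this gauge flatness makes $\omega$ invariant under the rescaling of $(u,v)$, so $\omega=a\,d\phi$. Acting with $e^X$ gives $\omega_a$. This completes the proof.

\section{Near-horizon boundary conditions}

Outside the horizon we put $u=\rho e^{\kappa t}/\sqrt2$ and $v=\rho e^{-\kappa t}/\sqrt2$, so that $\partial_t=\kappa\chi$. Then $e^Xe^{\kappa tL}=e^{\kappa tL}b(\rho)$, with $b=\exp[\rho(P_u+P_v)/\sqrt2]$. After the local boost $e^{\kappa tL}$, the solution (\ref{model}) takes the form (\ref{radial}) with
\begin{equation}
\Omega=\kappa L\,dt+a\,d\phi,\qquad a\in\g_0,\qquad\delta\kappa=0 .\label{bc}
\end{equation}
We adopt (\ref{bc}) as our bcs. The field equations reduce to $\partial_ta=0$. By Section \ref{sec:reg}, these bcs contain every regular horizon.

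The temperature is $1/\beta=\kappa/2\pi$, and the thermal holonomy $e^{2\pi iL}=(-1)^{2l_1}$ is central. Regularity is stronger than this holonomy condition. It forces $\Omega_t/\kappa$ to have the spectrum of $L$, which fixes the free integers of \cite{L1} up to the ordering of the eigenvalues.

\paragraph{Metric formulation.}
From (\ref{alg}) we have
\begin{equation}
[X,D]=X,\qquad [X,L]=-uP_u+vP_v,\qquad [X,[X,K_y]]=-2uv\,P_y .
\end{equation}
The dreibein of $\omega_a=dX+e^{-\ad X}a\,d\phi$ is therefore
\begin{gather}
e^u=du+(\cJ-\cD)u\,d\phi,\qquad e^v=dv-(\cJ+\cD)v\,d\phi,\nonumber\\
e^y=(\cE-uv\cF)\,d\phi .
\end{gather}
For every $V$ the metric is
\begin{equation}
ds^2=-\rho^2(\kappa\,dt+\cJ d\phi)^2+(d\rho-\rho\,\cD\,d\phi)^2+\Big(\cE-\frac{\rho^2}{2}\cF\Big)^2d\phi^2,\label{metric}
\end{equation}
with four arbitrary functions of $\phi$. Conjugation by $e^X$ preserves $so(3,2)$ and $\mathfrak m$ separately. The $so(3,2)$ part of $\omega_a$ is thus flat by itself, and the Cotton tensor of (\ref{metric}) vanishes \cite{HW}. The remaining fields are $e^{-\ad X}a_{\mathfrak m}\,d\phi$. In this gauge they do not change the metric.

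\subsection{Soft hair}

\emph{The symmetry algebra of the bcs (\ref{bc}) is the current algebra (\ref{KM}) of $\g_0$. It consists of $2l_1$ abelian currents and, for each $m$, affine $sl(d_m,\mathbb R)$ at level $k$. Among the currents of the general bcs with $\Omega_t=\kappa L$, these are exactly the ones that commute with the Hamiltonian.}

To see this, decompose a state-independent parameter as $\xi=\sum_i\xi_i$, with $\xi_i\in\g_i$. The condition $\delta a\in\g_0$ requires $\xi_i'+[a,\xi_i]=0$ for all $a$ and all $i\neq0$. Replacing $a$ by $a+L$ shows that these $\xi_i$ vanish. The condition $\delta\Omega_t=0$ then gives $\partial_t\xi=0$. Every $\xi(\phi)\in\g_0$ is allowed. It has a nontrivial charge, because the trace is nondegenerate on $\g_0$. The levels follow from (\ref{g0}) and (\ref{KM}). Finally,
\begin{equation}
H=\kappa J^L_0,\qquad \{J^Y_n,H\}=\kappa\,J^{[L,Y]}_n\qquad(Y\in\g),
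\end{equation}
and the bracket vanishes identically only for $Y\in\g_0$.

The algebra $\g_0$ is the sum of the kernels of $\ad L$ in the irreducible components of $\g$. Each conformal field thus has its own soft currents. Their number is (\ref{dm}) at $m=0$, evaluated for the diagram $(s-1,s-t)$:
\begin{equation}
\nu(s,t)=\frac t2\big[(2s+1)(s-t+1)-s\big].\label{nu}
\end{equation}
In particular, a Fradkin--Tseytlin field of spin $s$ carries $s^2$ soft currents.

\subsection{Entropy and the number of horizons}\label{sec:S}

We obtain the entropy from the first law $\delta S=\beta\,\delta H$, as in \cite{Bunster,GPPTT}, and set the integration constant to zero. Among the terms of (\ref{comp}), only $\cJ L$ has a nonzero trace with $L$. Hence
\begin{equation}
S=2\pi J_0^L=k\oint d\phi\,\Tr(La)=2k_g\oint\cJ\,d\phi .\label{S}
\end{equation}
The charge $J_0^L$ is central, so the soft symmetries do not change $S$. The dependence on the embedding noticed in \cite{L1} reduces to the coupling (\ref{kg}). At fixed $k_g$ the formula is the same in all theories.

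There is an independent check. In (\ref{metric}), $\cJ d\phi$ is the connection on the normal bundle of $\Sigma$. Its integral is the known entropy of the gravitational CS term \cite{Sol,Tach}. Like that term, $S$ is odd under parity.

To write $S$ in gauge invariant form, solve $\Psi'=\Psi a$ with $\Psi(0)=1$. The holonomy $M=\Psi(2\pi)$ is block diagonal, and its blocks obey $\log\det M_m=\oint\mathrm{tr}_{V_m}a\,d\phi$. This leads to the following criterion.

\paragraph{Existence of a horizon.}
\emph{A matrix $M\in SL(N,\mathbb R)$ is conjugate to the holonomy of a regular horizon if and only if there is a splitting}
\begin{equation}
V=\bigoplus_mE_m,\qquad ME_m=E_m,\qquad\dim E_m=d_m,\qquad\det M|_{E_m}>0.\label{split}
\end{equation}
\emph{Every such splitting is realized by a regular horizon whose generator $\epsilon$ equals $m$ on $E_m$. Its entropy is}
\begin{equation}
S=k\sum_m m\,\log\det M|_{E_m}.\label{Shol}
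\end{equation}

Necessity and (\ref{Shol}) follow from Section \ref{sec:reg} and (\ref{S}). For spin-tensors the frame transformation may replace $M$ by $-M$. This does not affect the determinants, because all $d_m$ are even.

For sufficiency, conjugate so that $E_m=V_m$. Then $M$ lies in the connected group $\mathbb R^{2l_1}\times\prod_mSL(d_m,\mathbb R)$. Choose a smooth path $\Psi$ from $1$ to $M$ in this group, constant near its ends. Then $a=\Psi^{-1}\Psi'$ is a smooth loop in $\g_0$ with holonomy $M$.

It remains to make $\cE$ nonzero. The element $R=P_y+\frac12K_y$ has adjoint eigenvalues $0,\pm i$ in the $sl(2,\mathbb R)$ spanned by $P_y,K_y,D$. Hence $e^{4\pi R}=1$ on $V$. For even $n$ the transformation $e^{n\phi R}$ is periodic and preserves $M$ and $L$. It gives
\begin{equation}
a\ \to\ e^{-n\phi R}\,a\,e^{n\phi R}+nR .
\end{equation}
The first term is bounded uniformly in $n$, so $\cE>0$ for large $n$. This proves the criterion.

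When $M$ has positive eigenvalues, (\ref{Shol}) is the analogue of the formula of \cite{dBJ}. The choice of splitting takes the place of the ordering of the eigenvalues.

\paragraph{Counting the horizons.}
By the number of horizons of $M$ we mean the number of splittings (\ref{split}), which is the number of possible generators $\epsilon$. Suppose that the eigenvalues of $M$ are distinct, that $r$ of them are positive, and that the rest are not real. A splitting then distributes $r$ invariant lines and $(N-r)/2$ invariant planes among the $E_m$. The determinants are automatically positive. The number of horizons is therefore
\begin{equation}
h(M)=\text{coefficient of }\prod_mx_m^{d_m}\text{ in }\Big(\sum_mx_m\Big)^{r}\Big(\sum_mx_m^2\Big)^{(N-r)/2}.\label{count}
\end{equation}
Each block of odd dimension needs one line, and the remaining lines can be used in pairs. So $h(M)>0$ exactly when $r$ is at least the number of odd $d_m$. There are three consequences.
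\begin{itemize}
\item Each splitting partitions the $N$ eigenvalues, so $h(M)\le N!/\prod_md_m!$. Equality holds for $r=N$.
\item Real diagonal bcs give only positive eigenvalues. Since some $d_m\ge2$, horizons with $r=N-2$ exist for every $V$. They form an open set that the diagonal bcs miss.
\item For spin-tensors, every $M$ of this kind has a horizon. For tensors $d_{\pm l_1}=2l_2+1$ is odd, and the open set with $r\le1$ has none.
\end{itemize}

\subsection{The abelian truncation and the PKLD--WL map}\label{sec:ab}

The subalgebra $so(2,2)=sl(2)\oplus sl(2)$ that fixes the direction $y$ has Cartan generators $(L\pm D)/2$. Let $C_\pm$ be its two Casimirs. By the branching rule, $V$ contains once each pair of spins $j_\pm=(p\pm q)/2$. The commuting operators $C_+,C_-,L,D$ thus have a simple joint spectrum, as is familiar for $SO(5)$ \cite{Hecht}.

Number their joint eigenvectors $i=1,\dots,N$, and let $Z_i$ be the eigenvalue of the operator $Z$ on the $i$-th one. The projector on that vector is a polynomial in the conformal generators,
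\begin{equation}
\pi_i=\prod_{Z\in\{C_+,C_-,L,D\}}\ \prod_{z\in\mathrm{spec}\,Z,\ z\ne Z_i}\frac{Z-z}{Z_i-z}.
\end{equation}
For every $V$, the WL generators that enter the diagonal bcs are then
\begin{equation}
L_0=\sum_i\Big(\frac{N+1}{2}-i\Big)\pi_i,\qquad W_0^{(s)}=\sum_i\big(W_0^{(s)}\big)_{ii}\,\pi_i ,\label{map}
\end{equation}
where $(W_0^{(s)})_{ii}$ are the entries of the standard WL matrices \cite{GPPTT,L1}. They span a Cartan subalgebra of $\g$ that lies in $\g_0$ and contains $D$ and $L$. Restricting to $a=\sum_{s=2}^N\cK_sW_0^{(s)}$, with $W_0^{(2)}\equiv L_0$, gives the $N-1$ abelian currents of \cite{L1}. Their entropy is $S=k\sum_s\Tr(LW_0^{(s)})\oint\cK_s\,d\phi$.

In $sl(4)$ and $sl(5)$ one can take linear combinations of these currents so that each belongs to one conformal field. This fails in every other theory, for any choice of the map.

\emph{A Cartan subalgebra of $sl(V)$ that contains $D$ and $L$ has a basis in which each element lies in an irreducible $so(3,2)$-submodule if and only if $N=4$ or $N=5$.}

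The proof is in Appendix A. Beyond $sl(5)$, the diagonal bcs therefore impose relations between the boundary values of different conformal fields. The bcs (\ref{bc}) treat each field separately.

\subsection{Map to the symmetries at infinity}\label{sec:W}

Put $L_+=L_{uy}$ and $L_-=L_{vy}$. The bcs of \cite{F1,F2} are of highest weight form for the Lorentz algebra. They extend to every $V$ as
\begin{equation}
\Omega_\phi=L_-+\cW,\qquad [L_+,\cW]=0.\label{DS}
\end{equation}
We use the following facts about Drinfeld--Sokolov reduction \cite{BTvD,Feher}. Any connection $L_-+\vartheta$ with $\vartheta\in\g_{\ge0}$ is brought to the form (\ref{DS}) by a unique gauge transformation generated by $\g_{>0}$. The result $\cW(\vartheta)$ is a gauge invariant differential polynomial. These invariants, with the bracket induced by (\ref{charges}), form the symmetry algebra of (\ref{DS}), which we call $W_V$. It has one generator of weight $j+1$ for each Lorentz multiplet of spin $j$ in $\g$.

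By (\ref{nj}), a field of spin $s$ and depth $t$ contributes $n_j(s-1,s-t)$ generators of weight $j+1$, for $0\le j\le s-1$. Each multiplet has integer spin and so meets $\g_0$ in one dimension. There are thus exactly as many generators at infinity as soft currents at the horizon.

\emph{The map $a\mapsto\cW(a)$ embeds $W_V$ in the Poisson algebra of differential polynomials in the soft currents. If the blocks $M_m$ have pairwise disjoint spectra, then $a$ and $L_-+\cW(a)$ are related by a periodic gauge transformation. The stress tensor and the central charge are}
\begin{equation}
T=\frac{k}{2\pi}\Big[\frac12\Tr a^2+\Tr(La')\Big],\qquad c=24k_g=\frac65\,kNC.\label{T}
\end{equation}

This map is the generalized Miura map \cite{Feher,dBT}, and for the principal embedding it was given a near-horizon meaning in \cite{Afshar,GPPTT}. The new point is that its non-abelian currents are exactly the data of a regular conformal horizon. Appendix B contains the proof. When the spectra are disjoint, (\ref{Shol}) expresses the entropy through the holonomy of the asymptotic charges.

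\subsection{$so(3,2)$: conformal gravity}

The classification of horizons, the current algebra and (\ref{S}) also hold for $\g=so(3,2)$, with the same proofs. Here $\g_0=\mathbb R\oplus sl(2,\mathbb R)$, so there are four soft currents where \cite{L1} has two. The connection $\cK D+\cK_dL$ of that paper, conjugated by the constant translation $e^{P_y}$, is the case $\cD=-\cE=\cK$, $\cF=0$, $\cJ=\cK_d$.

The algebra at infinity is conformal BMS$_3$. The transformations generated by $\cE P_u$ and $\cF K_u$ remove $P_y$ and $K_y$ from $L_-+a$. Up to normalization, the generators of superdilatations, supertranslations, superspecial conformal transformations and superrotations are then
\begin{equation}
\cD,\quad \cE'+(\cJ-\cD)\cE,\quad \cF'+(\cJ+\cD)\cF,\quad \cJ'+\tfrac12(\cJ^2+\cD^2)-\cE\cF .
\end{equation}

\paragraph{Metric formulation -- example 1.}
Take constant fields with $\cD=0$ and $\cF=-\sigma\cE/2$, and put $\theta=\kappa\,dt+\cJ d\phi$. Multiply (\ref{metric}) by $(1-\sigma\rho^2/4)^{-2}$. Setting $\rho=2\tanh\frac x2$, $\rho=x$ and $\rho=2\tan\frac x2$ in the three cases gives
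\begin{align}
\sigma=1:&\quad dx^2-\sinh^2\!x\;\theta^2+\cE^2\cosh^2\!x\;d\phi^2,\nonumber\\
\sigma=0:&\quad dx^2-x^2\theta^2+\cE^2d\phi^2,\\
\sigma=-1:&\quad dx^2-\sin^2\!x\;\theta^2+\cE^2\cos^2\!x\;d\phi^2 .\nonumber
\end{align}
These are the BTZ black hole with radii $|\cE|$ and $|\cJ|$, the stationary region of a flat space cosmology, and Kerr--de Sitter space. All three lie in one phase space, as hyperbolic, parabolic and elliptic elements of $sl(2,\mathbb R)$. Adding $a_{\mathfrak m}$ dresses each of them with higher-spin hair.

\paragraph{Metric formulation -- example 2.}
With $z=1-q_1\rho$, the four-horizon metric of \cite{L1} can be written as
\begin{gather}
ds^2=-f\,dt^2+\frac{d\rho^2}{f}+\rho^2(d\phi-n\,dt)^2,\nonumber\\
f=\frac{(\rho^2-\cK^2z^2)(\rho^2-\cK_d^2z^2)}{\rho^2},\qquad n=\text{const}-\cK\cK_d\frac{z^2}{\rho^2}.
\end{gather}
Here $\rho$ is the radial coordinate of that paper. Up to an overall sign, the normal connection of a circle of constant $\rho$ is $\frac12\rho^2\partial_\rho n=\cK\cK_d\,z/\rho$. The horizons lie at $\rho/z=\pm\cK$ and $\rho/z=\pm\cK_d$. By (\ref{S}) their entropies are
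\begin{equation}
S=\pm4\pi k_g\,\cK_d,\qquad S=\pm4\pi k_g\,\cK .
\end{equation}
On the algebraic side, a generic holonomy $\exp2\pi(\cK D+\cK_dL)$ commutes with exactly four conjugates of $L$ in $so(3,2)$, namely $\epsilon=\pm L$ and $\epsilon=\pm D$. Formula (\ref{Shol}) gives the same four entropies. The count of horizon generators thus explains the four horizons.

\subsection{$sl(4)$, $sl(5)$ and higher theories}

The first theories are listed below. The last column is the largest value of (\ref{count}).
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
$(l_1,l_2)$ & $N$ & $(d_m)$ & diagonal currents & soft currents & $k_g/k$ & horizons\\\hline
$(\frac12,\frac12)$ & 4 & $(2,2)$ & 3 & 7 & $1/2$ & 6\\
$(1,0)$ & 5 & $(1,3,1)$ & 4 & 10 & 1 & 20\\
$(1,1)$ & 10 & $(3,4,3)$ & 9 & 33 & 3 & 4200\\
$(2,0)$ & 14 & $(1,3,6,3,1)$ & 13 & 55 & 7 & 3363360
\end{tabular}
\end{center}

For $sl(4)$, the graviton carries four soft currents and the depth-two field carries three. The algebra $W_V$ has four generators of weight 2 and three of weight 1. It is another real form of the algebra of \cite{F2}, where the gauge algebra is $so(4,2)$.

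For $sl(5)$, the spin-3 field carries six soft currents. The algebra $W_V$ has one generator of weight 3, five of weight 2 and four of weight 1. By (\ref{S}), the entropy agrees with that of conformal gravity.

The $sl(10)$ theory is the first one with a Fradkin--Tseytlin field of spin 3. Its fields are $(s,t)=(2,1),(2,2),(3,1),(3,2),(3,3)$. Formula (\ref{nu}) gives $4+3+9+11+6=33$ currents, in agreement with $3^2+4^2+3^2-1$.

Whether a gravitational holonomy admits a horizon does depend on $V$. The overspinning BTZ solution has holonomy in $SL(2,\mathbb R)\times SL(2,\mathbb R)$, with one hyperbolic and one elliptic factor. For $N=5$ its eigenvalues are $e^{\pm x\pm iy}$ and $1$, so $r=1$ and there is no horizon. For $N=4$ they are $e^{\pm x}$ and $e^{\pm iy}$, and (\ref{count}) gives two horizons, both with zero entropy.

\section{Conclusion}

For every finite conformal HiSGRA $sl(V)$, we have shown that a regular horizon is described by a loop in the centralizer of a boost. This determines the near-horizon bcs (\ref{bc}), the soft algebra (\ref{g0}), the metric (\ref{metric}) and the entropy (\ref{S}). It also gives the criterion (\ref{split}) for the existence of a horizon and a realization of the $W$-algebra at infinity. The diagonal bcs are a proper truncation in every theory, and they respect the decomposition into conformal fields only for $sl(4)$ and $sl(5)$.

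The analysis is classical and concerns a neighbourhood of a non-extremal horizon. In the higher-spin theories, (\ref{count}) counts the horizon generators compatible with one holonomy. We do not claim that all of them appear in a single metric, as they do in example 2. Extremal horizons, the global causal structure and unitarity are not addressed.

\section{Appendix}

\subsection{Appendix A: Cartan subalgebras and conformal fields}

We prove the statement of Section \ref{sec:ab}. Weights are taken with respect to $D$ and $L$.

For $N=4,5$ all weights of $V$ are simple. The centralizer of $D$ and $L$ in $\g$ is then the only Cartan subalgebra that contains them. It is the sum of the zero weight spaces of the irreducible components of $\g$, so the required basis exists.

For any other $V$ there are $(l_1-l_2+1)(2l_2+1)\ge3$ modules $(p,q)$ of $so(2,2)$ in $V$. For two of them the values of $p+q$ differ by an even integer. Their spins $j_\pm$ then differ by integers, so they share a weight. Hence $V$ has a weight of multiplicity at least two.

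Complexify, and suppose that a Cartan subalgebra $\mathfrak a\ni D,L$ has the required basis. Then $\mathcal A=\mathfrak a\oplus\mathbb C1$ consists of the diagonal matrices in some basis of $V$. It is a commutative associative algebra. It contains the projectors $\Pi_\mu$ on the weight spaces $V^\mu$, since these are polynomials in $D$ and $L$.

The Casimir of $so(3,2)$ acts on a matrix $Y$ as $2CY-2\Phi(Y)$. Here $\Phi(Y)=\sum_iT_iYT^i$, for dual bases $T_i,T^i$. The Casimir is a scalar on each irreducible submodule, so $\Phi$ preserves $\mathcal A$. Let $E_\gamma,F_\gamma$ be the raising and lowering operators of a positive root $\gamma$. Only one term of $\Phi$ contributes to $\Pi_\mu\Phi(\Pi_{\mu+\gamma})$, and it is a nonzero multiple of $F_\gamma E_\gamma\Pi_\mu$. Therefore
\begin{equation}
F_\gamma E_\gamma\Pi_\mu\in\mathcal A\qquad\text{for all }\gamma\text{ and }\mu.\label{inA}
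\end{equation}
We show that two of these operators do not commute.

Let $\alpha=(1,-1)$ and $\beta=(0,1)$ be the simple roots. Use a Hermitian product on $V$ with $E_\gamma^\dagger=F_\gamma$. Among the weights of multiplicity at least two, choose $\mu$ of greatest height. It is dominant, since otherwise a simple reflection would raise it. It is not the highest weight, so
\begin{equation}
V^\mu=F_\alpha V^{\mu+\alpha}+F_\beta V^{\mu+\beta}.
\end{equation}
By the choice of $\mu$, the spaces $V^{\mu+\alpha}$ and $V^{\mu+\beta}$ have dimension at most one. Both are therefore lines. If $w_1,w_2$ are unit vectors in them, then $x=F_\alpha w_1$ and $y=F_\beta w_2$ form a basis of $V^\mu$. On this space $F_\alpha E_\alpha=xx^\dagger$ and $F_\beta E_\beta=yy^\dagger$. As $x$ and $y$ are independent, these operators commute only if $\langle x,y\rangle=0$.

Since $\mu+\alpha$ and $\mu+\beta$ are weights, $(l_1,l_2)-\mu-\alpha-\beta$ is a non-negative integer combination of $\alpha$ and $\beta$. Also, $\mu+\alpha+\beta=\mu+(1,0)$ is dominant. These two properties imply that it is a weight of $V$ \cite[\S21.3]{Hum}. By the choice of $\mu$ it is simple. By $sl(2)$ theory, a raising operator between adjacent nonzero weight spaces is injective or surjective. So $E_\beta w_1$ and $E_\alpha w_2$ are nonzero vectors on the line $V^{\mu+\alpha+\beta}$. Using $[E_\alpha,F_\beta]=0$ we find
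\begin{equation}
\langle x,y\rangle=\langle w_1,E_\alpha F_\beta w_2\rangle=\langle E_\beta w_1,E_\alpha w_2\rangle\neq0 .
\end{equation}
Together with (\ref{inA}), this contradicts the commutativity of $\mathcal A$.

\subsection{Appendix B: The Miura map}

We prove the statement of Section \ref{sec:W}.

\paragraph{Brackets.}
Let $G_1,G_2$ be gauge invariant functionals of $A=L_-+\vartheta$. Define their gradients $\xi_1,\xi_2\in\g_{\le0}$ by $\delta G=-\frac{k}{2\pi}\oint\Tr(\xi\,\delta\vartheta)$. Their bracket is
\begin{equation}
\{G_1,G_2\}=-\frac{k}{2\pi}\oint d\phi\,\Tr\big(\xi_2(\xi_1'+[A,\xi_1])\big).\label{br}
\end{equation}
At $A=L_-+a$ no factor has positive degree, while the trace selects total degree zero. So only $a$ and the $\g_0$ parts of $\xi_1,\xi_2$ contribute. The result is the $\g_0$ bracket of the restricted functionals.

\paragraph{Injectivity.}
In a Lorentz multiplet of spin $j$, choose vectors $x_i\in\g_i$ with $[L_-,x_{i+1}]=x_i$. In components, the linearized gauge transformations are $\delta\vartheta_i=\zeta_i'+\zeta_{i+1}$ for $0\le i\le j$, with $\zeta_0=\zeta_{j+1}=0$. The linear part of the corresponding generator is therefore $\sum_i(-\partial_\phi)^{j-i}\vartheta_i$. On $\g_0$ it equals $(-\partial_\phi)^j\vartheta_0$. These linear parts and their derivatives, taken over all multiplets, are linearly independent. The lowest order term of a polynomial relation among the $\cW(a)$ and their derivatives would be a relation among these linear parts. So no such relation exists.

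\paragraph{Gauge equivalence.}
Solve $\tilde\Psi'=\tilde\Psi(L_-+a)$ with $\tilde\Psi(0)=1$. The matrix $\tilde\Psi(2\pi)$ is block triangular, with diagonal blocks $M_m$. If their spectra are disjoint, it equals $U^{-1}MU$ for a unipotent $U$. Then $\Psi^{-1}U\tilde\Psi$ is periodic and transforms $a$ into $L_-+a$. The latter is equivalent to $L_-+\cW(a)$ by construction.

\paragraph{Stress tensor.}
Under $\delta A=\zeta'+[A,\zeta]$ with $\zeta\in\g_{>0}$, we have
\begin{equation}
\delta\big(\tfrac12\Tr A^2\big)=\Tr(L_-\zeta'),\qquad\delta\,\Tr(LA')=-\Tr(L_-\zeta').
\end{equation}
The sum is gauge invariant, and at $A=L_-+a$ it gives the $T$ of (\ref{T}). The mode $T_n=\oint e^{in\phi}T\,d\phi$ has gradient $e^{in\phi}(inL-a)$ in $\g_0$. Inserting this in (\ref{br}) gives
\begin{equation}
i\{T_n,T_p\}=(n-p)T_{n+p}+k\,\Tr L^2\;n^3\,\delta_{n+p,0}.
\end{equation}
Hence $c=12k\,\Tr L^2=24k_g$.

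\end{document}
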